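# Mean curvature flow in spheres at the Lawson–Simons constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We enlarge the pinching range in the convergence theorems of Lei–Xu and Pu for mean curvature flow in spheres, in every dimension $n\ge6$ and every codimension. For $n\ge12$ our pinching function is the largest possible nondecreasing one. This proves the conjecture of Liu, Xu, Ye and Zhao that the flow converges when $|h|^2<2\sqrt{n-1}$, for $n\ge12$. We also prove that conjecture for hypersurfaces of every dimension $n\ge3$. Finally, we show that for $n\geq5$ every closed submanifold with $|h|^2<2\sqrt{n-1}$ is diffeomorphic to the standard sphere.

## 1. Introduction

Throughout, $M^n$ is closed, connected and immersed in the unit sphere $S^{n+q}$. Its second fundamental form is $h$, and $H=\operatorname{tr}h$. We write $m=n-1$. We say that *the flow converges* if the mean curvature flow of $M$ converges to a round point in finite time, or to a totally geodesic sphere as $t\to\infty$. Put
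$$\alpha(x)=n+\frac{nx}{2m}-\frac{n-2}{2m}\sqrt{x^2+4mx}.$$
This function is convex, with minimum $2\sqrt{n-1}$. For each $x\ge0$, some product $S^{n-1}(r)\times S^1(\sqrt{1-r^2})$ has $|H|^2=x$ and $|h|^2=\alpha(x)$.

Lawson–Simons [LS] and Shiohama–Xu [SX] proved topological sphere theorems under the conditions $|h|^2<2\sqrt{n-1}$ and $|h|^2<\alpha(|H|^2)$, respectively. Liu, Xu, Ye and Zhao conjectured that under either condition the flow converges, and in particular that $M$ is diffeomorphic to $S^n$ (see [LXYZ] and [LX1, Conjectures 1 and 2]).

### Previous results

* Huisken [Hu] ($q=1$, $n\ge3$) and Baker [Ba] (all $q$, $n\ge4$) proved that the flow converges if
$$|h|^2<\frac{|H|^2}{n-1}+2. \tag{1}$$
* Lei and Xu [LX1, Theorem 1.1] proved convergence for $n\ge6$ under $|h|^2<\gamma(|H|^2)$. Their function $\gamma\le\alpha$ is convex and strictly increasing, and $\gamma(0)\sim\frac32\sqrt n$ for large $n$.
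* Pu [Pu] proved convergence for $n\ge7$ under $|h|^2\le\big((|H|^2/m+2)^2+2n-4\big)^{1/2}$, and for $n=6$ under $|h|^2\le\frac34(|H|^2/5+2)+\frac14\alpha(|H|^2)$. That paper also treats $n=4,5$.
* For hypersurfaces, Lei and Xu [LX2] have a better function. It allows a constant bound above $\frac95\sqrt{n-1}$, and reaches $2\sqrt{n-1}$ when $n=10$.
* Xu and Zhao [XZ] proved the conjectured diffeomorphism statement for oriented $M$ with $n=4,5,6$.

### New results

For $0\le b<n$ let
$$\ell_b(x)=b+\frac{4m-b^2}{4m(n-b)}\,x .$$
With $w=n-b$ we have $\ell_b(x)=n+\frac{nx}{2m}-w\big(1+\frac{x}{4m}\big)-\frac{(n-2)^2x}{4mw}$. Maximizing in $w$ gives $\sup_b\ell_b=\alpha$, and the lines $\ell_b$ with $2<b<n$ are the tangent lines of $\alpha$. Define
$$(b_6,\dots,b_{11})=(3.2,\ 3.8,\ 4.3,\ 4.9,\ 5.5,\ 6),\qquad b_n=2\sqrt{n-1}\quad(n\ge12),$$
$$\Theta_n(x)=\max_{0\le b\le b_n}\ell_b(x)=\begin{cases}\ell_{b_n}(x),&x\le x_n,\\ \alpha(x),&x\ge x_n,\end{cases}\qquad x_n=\frac{4m(n-b_n)^2}{(b_n-2)(2m-b_n)}.$$

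**Theorem A.** *Let $n\ge6$ and $q\ge1$. If $|h|^2<\Theta_n(|H|^2)$, then the flow converges. In particular, for $n\ge12$ it converges whenever $|h|^2<2\sqrt{n-1}$.*

For $n\ge12$ we have $\Theta_n(x)=\min_{x'\ge x}\alpha(x')$. The products above show that this is the largest nondecreasing function for which such a theorem can hold.

Theorem A strictly improves both [LX1, Theorem 1.1] and Pu's theorem for every $n\ge6$. Their pinching functions are convex and lie below $\alpha$, so it suffices to see that their values at $0$ are less than $b_n$.

* Pu's values are $3$ for $n=6$ and $\sqrt{2n}$ for $n\ge7$.
* For $n=6,\dots,11$ one has $\gamma(0)\approx2.68,\ 2.99,\ 3.29,\ 3.57,\ 3.84,\ 4.10$. For $n\ge12$, strict monotonicity gives $\gamma(0)<\min\alpha=b_n$.

**Theorem B.** *Let $q=1$ and $n\ge3$. If $|h|^2<\ell_b(|H|^2)$ on $M$ for one $b\in(2,n)$, then the flow converges. This applies if $|h|^2<2\sqrt{n-1}$, and more generally if $\max_M|h|^2<\min_M\alpha(|H|^2)$.*

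**Theorem C.** *Let $n\ge5$, $q\geq 1$ and $|h|^2<2\sqrt{n-1}$. Then at some time along the flow the induced metric has positive isotropic curvature, and $M$ is diffeomorphic to $S^n$.*

Theorem C is new for $n\ge7$. For $7\le n\le11$ its diffeomorphism statement uses the recent classification of manifolds with positive isotropic curvature [BT].

We do not settle the conjecture with $\alpha$ in the range $|H|^2<x_n$. Nor do we prove convergence under $|h|^2<2\sqrt{n-1}$ when $n\le11$ and $q\ge2$.

### Method

The earlier proofs show that a fixed pinching condition is preserved. We let the condition depend on time. In codimension one, the reaction terms carry each tangent line of $\alpha$ to another tangent line. In higher codimension there is an error term, which we absorb by gradually changing the norm used to measure the traceless second fundamental form.

A related norm, constant in time, appears in Chow's work in Euclidean space [Cw]. To control the gradient terms we use the first-order condition at a maximum, a device familiar from Andrews [An].

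## 2. A barrier principle

Put $A=h-\frac1ng\otimes H$ and $y=|H|^2/n$. Then $|h|^2=|A|^2+y$, and (1) reads $|A|^2<y/m+2$. For a unit normal $\xi$ set
$$A_\xi=\langle A,\xi\rangle,\qquad P_\xi=|A|^2-|A_\xi|^2,\qquad P=\min_\xi P_\xi .$$
Write $H=|H|\nu$, where $\nu$ is an arbitrary unit normal if $H=0$, and let $u=\langle\nabla H,\nu\rangle$. With $A_r$ the components of $A$ in an orthonormal normal frame, let
$$R(A)=\sum_{r,l}\big(\langle A_r,A_l\rangle^2+|[A_r,A_l]|^2\big),\qquad \mathcal Q(A)_r=\sum_l\big(\langle A_r,A_l\rangle A_l+[A_l,[A_l,A_r]]\big).$$
Thus $\mathcal Q=\frac14\operatorname{grad}R$.

We use the time $\tau=2t$. A dot denotes $d/d\tau$, and $\mathcal L=\nabla_\tau-\frac12\Delta$. The standard evolution equations and gradient inequality [AB, Ba] take the form
$$2\mathcal LA=\mathcal Q(A)+yA_\nu\otimes\nu-nA,\qquad \mathcal Ly=y(|A_\nu|^2+y+n)-\tfrac1n|\nabla H|^2, \tag{2}$$
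$$n|\nabla A|^2\ge\frac{2m}{n+2}|\nabla H|^2. \tag{3}$$
If the maximal existence time $T$ is finite, then $|h|$ is unbounded [Ba].

We use two compact $O(T_xM)$-invariant families of orthogonal projections $\pi$ on symmetric matrices. They act on each $A_r$ separately.

* **Family I.** For a unit tangent vector $e$, project onto the line spanned by $e\otimes e-\frac1nI$. Then $|\pi A|^2=\frac nm|A(e,e)|^2$.
* **Family II.** Extend $A$ by zero to $T_xM\oplus\mathbb R^n$. For an orthogonal complex structure $J$ on this space, project onto the symmetric matrices commuting with $J$.

Fix a family, and let $\Phi=\max_\pi|\pi A|^2$ and $G=|A|^2-\Phi\ge0$. For a maximizing $\pi$ and $\sigma\in(0,1]$ define
$$E_0=R(A)-|A|^4,\qquad E_1=\langle\pi A,\mathcal Q(A)\rangle-|A|^2\Phi,$$
$$\langle X,Y\rangle_\sigma=\sigma\langle X,Y\rangle+(1-\sigma)\langle\pi X,\pi Y\rangle,\qquad N=|A|_\sigma^2=\Phi+\sigma G .$$

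Let $\sigma=\sigma(\tau)$ be smooth and $\Gamma(y,\tau)$ continuous. An *upper support* at a point is a smooth function $\tilde\Gamma\ge\Gamma$, defined nearby, with equality at that point. At that point we put
$$p=\tilde\Gamma_y,\qquad \beta=\Gamma-py,\qquad D=p+2y\tilde\Gamma_{yy},$$
$$\begin{aligned}
Z&=\sigma E_0+(1-\sigma)E_1-(\sigma-p)yP_\nu,\\
\mathcal R&=\beta(|A|^2+y-n)-2npy-\tilde\Gamma_\tau+\dot\sigma G+Z,\\
\mathcal G&=n|\nabla A|_\sigma^2-p|\nabla H|^2-(D-p)|u|^2 .
\end{aligned}$$

**Lemma 1.** *Suppose $N<\Gamma$ initially. Suppose that at each point where $N<\Gamma$ there is an upper support for which $\mathcal R\le0$, and for which $\mathcal G\ge0$ whenever*
$$\langle A,\nabla A\rangle_\sigma=p\sqrt{y/n}\;u. \tag{4}$$
*Then $N<\Gamma$ persists.*

*Proof.* Let $V=N-\Gamma$, and take $\eta>0$ such that $V+\eta e^{-(n+1)\tau}<0$ initially. Suppose this function has a first zero. Extend a maximizing $\pi$ from that point by parallel transport, in time and along radial geodesics.

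The smooth function $\tilde V=|A|_\sigma^2-\tilde\Gamma$ satisfies $\tilde V\le V$, with equality at the point. So there $\nabla\tilde V=0$, which is (4), and $\mathcal L\tilde V\ge(n+1)|V|$.

On the other hand, (2) and $|A_\nu|^2_\sigma\le N-\sigma P_\nu$ give
$$\mathcal L\tilde V\le-\tfrac1n\mathcal G+N(|A|^2+y-n)-py(|A|^2+y+n)-\tilde\Gamma_\tau+\dot\sigma G+Z.$$
Since $N=\beta+py+V$ and $V<0$, the right side equals
$$-\tfrac1n\mathcal G+\mathcal R+V(|A|^2+y-n)\le n|V|.$$
This is a contradiction. ∎

By (3),
$$\mathcal G\ge0\quad\text{if $\tilde\Gamma$ is affine in $y$ and }p\le\tfrac{2m}{n+2}\sigma. \tag{5}$$

Our barriers are built from the lines $\beta+p_k(\beta)y$, where
$$p_k(\beta)=\frac{\beta(1-k\beta)}{n-\beta},\qquad 0\le\beta<n,\qquad k\ge k_0:=\frac n{4m}.$$
Each $p_k$ is strictly concave and solves $\beta(\beta-n)p_k'=(\beta-2n)p_k+\beta$. Also $|A|^2=N+(1-\sigma)G$. Hence, if $p=p_k(\beta)$ and $N<\Gamma$, then
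$$\mathcal R\le\beta(\beta-n)\big(1+p_k'(\beta)y\big)-\tilde\Gamma_\tau+\big(\dot\sigma+(1-\sigma)\beta\big)G+Z. \tag{6}$$
For $k=k_0$ we have
$$\beta+p_{k_0}(\beta)y=\ell_\beta(ny)-y,\qquad p_{k_0}(\beta)=\frac1m-\frac n{4m}\frac{(\beta-2)^2}{n-\beta}.$$
For $k>k_0$, the maximum $p^*$ of $p_k$ satisfies $0<p^*<1/m$. It is attained at a point $\beta_k$, and $(\beta_k,p^*)\to(2,1/m)$ as $k\downarrow k_0$.

## 3. Estimates for Family I

Lu [Lu, Lemma 2] proved the following. If $X,X_2,\dots,X_j$ are symmetric matrices and $X_2,\dots,X_j$ are mutually orthogonal, then
$$\sum_l|[X,X_l]|^2\le|X|^2\Big(\sum_l|X_l|^2+\max_l|X_l|^2\Big).$$
Rotate the normal frame so that the $A_r$ are mutually orthogonal, with $a_r=|A_r|^2$ nonincreasing. Then $P=|A|^2-a_1$, and Lu's inequality gives
$$E_0\le2\sum_ra_ra_{r+1}\le2P(|A|^2-P)\le\tfrac12|A|^4. \tag{7}$$
This holds for any tuple of symmetric matrices.

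**Lemma 2.** *For Family I and $n\ge6$, we have $E_0\le|A|^2G$ and $E_1\le\Phi\min\{G,2P\}$.*

*Proof.* Assume $A\ne0$. Let $e_1$ be a maximizing vector, and write $A(e_1,e_1)=\rho\xi$ with $\rho>0$ and $|\xi|=1$. Then $\Phi=\frac nm\rho^2$, and $A_\eta$ has operator norm at most $\rho$ for every unit normal $\eta$. Hence $A_\xi$ has an orthonormal eigenbasis $e_1,\dots,e_n$ with eigenvalues $\rho=\rho_1\ge\rho_j\ge-\rho$. In particular, $A(e_1,e_j)\perp\xi$ for $j>1$.

*The bound for $E_1$.* Let $W=2\sum_{j>1}|A(e_1,e_j)|^2$, so that $W\le P_\xi\le G$. We have
$$\mathcal Q(A)_\xi(e_1,e_1)=\rho|A_\xi|^2+2\sum_{j>1}(\rho-\rho_j)|A(e_1,e_j)|^2\le\rho(|A_\xi|^2+2W).$$
Thus $E_1\le\Phi(2W-P_\xi)\le\Phi W$.

It remains to show $W\le2P$, which is trivial if $q=1$. Let $\zeta=\cos\theta\,\xi+\sin\theta\,\eta$, with $\eta\perp\xi$ a unit normal. The entries in the first row and column of $A$ give
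$$P_\zeta\ge\rho^2\sin^2\theta+W-2|A_\eta e_1|^2\sin^2\theta\ge W/2,$$
because $|A_\eta e_1|^2\le\min\{\rho^2,W/2\}$.

*The bound for $E_0$.* Scale so that $\Phi=1$, and write $|A_\xi|^2=1+z^2$ with $z\geq0$. Then $G=z^2+P_\xi$. The $m$ numbers $\rho_j+\rho/m$, $j>1$, have sum $0$ and sum of squares $z^2$. So $d=\max_j(\rho-\rho_j)$ satisfies $d\le\sqrt{n/m}+z\sqrt{(m-1)/m}$, and
$$\delta:=d^2-|A_\xi|^2\le\frac{1-z^2}m+2z\sqrt{1-m^{-2}}.$$

For any symmetric $X$, separating diagonal and off-diagonal entries gives
$$\langle A_\xi,X\rangle^2+|[A_\xi,X]|^2\le\max\{|A_\xi|^2,d^2\}\,|X|^2 .$$
Combining this with (7) for the components orthogonal to $\xi$, we get $E_0\le2\delta_+P_\xi+\frac12P_\xi^2$.

We claim that $2\delta\le1+2z^2+z\sqrt{2(1+z^2)}$. Since $\sqrt{2(1+z^2)}\ge(17+7z)/13$, it suffices to show
$$\Big(1-\frac2m\Big)+\Big(\frac{33}{13}+\frac2m\Big)z^2\ge\Big(4\sqrt{1-m^{-2}}-\frac{17}{13}\Big)z.$$
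The discriminant is less than $6.83-7.05$ for $m=5$, and less than $7.25-7.65$ for $m\ge6$. This proves the claim.

Finally, $z\sqrt{2(1+z^2)}\,P_\xi\le z^2(1+z^2)+\frac12P_\xi^2$. Hence
$$E_0\le(1+z^2+P_\xi)(z^2+P_\xi)=|A|^2G.\qquad∎$$

**Lemma 3.** *For Family I and $n\ge6$, suppose $N\le\Gamma$, $\beta>0$ and $\sigma\ge3p$. Put $c=\beta-\frac12(\sigma-3p)y$. Then*
$$Z\le c_+\min\Big\{G,\frac\beta{2\sigma}\Big\}.$$

*Proof.* Note that $c=\Gamma-\frac12(\sigma-p)y\le\beta$, that $\sigma>p$, and that $P_\nu\ge P$. Lemma 2 and (7) therefore give both
$$Z\le c\min\{G,2P\}\qquad\text{and}\qquad Z\le2cP-2\sigma P^2\le\frac{c_+^2}{2\sigma}.\qquad∎$$

For $\Lambda>1$ and $f<\sqrt m$ define
$$K(f,\Lambda)=\begin{cases}m/\Lambda,&f\Lambda\le\sqrt m,\\[2pt] f^2+\dfrac{(\sqrt m-f)^2}{\Lambda-1},&f\Lambda\ge\sqrt m.\end{cases}$$
This function is continuous, strictly decreasing in $\Lambda$, and at least $m/\Lambda$.

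**Lemma 4.** *For Family I, suppose that $N<\Gamma$, that $D\ge p$, and that (4) holds. Let $\Lambda\ge\frac{n+2}{2\sigma}$ and $f=-p\sqrt{y/\Gamma}$. If $f<\sqrt m$ and $D\le K(f,\Lambda)$, then $\mathcal G\ge0$.*

*Proof.* If $f\Lambda\le\sqrt m$, this follows from (3) and $|u|\le|\nabla H|$. Otherwise $p<0$, and it suffices to prove $n|\nabla A|_\sigma^2\ge K|u|^2$. Define
$$S_i=\sqrt n\,\nabla_iA,\qquad X_i=-\frac{u_iA}{\sqrt\Gamma},\qquad Y_i=\sqrt{\frac nm}\Big(\frac{e_i\otimes u+u\otimes e_i}2-\frac{u_i}nI\Big)\otimes\nu .$$
Let $\hat Y=\pi Y+\sigma^{-1}(Y-\pi Y)$, so that $\langle\hat Y,\cdot\rangle_\sigma=\langle Y,\cdot\rangle$. Then:

* $\langle X,S\rangle_\sigma=f|u|^2$, by (4).
* $\langle\hat Y,S\rangle_\sigma=\sqrt m\,|u|^2$, by the Codazzi identity $\operatorname{div}A=\frac mn\nabla H$.
* $|X|_\sigma^2\le|u|^2$, and $|\hat Y|_\sigma^2\le\sigma^{-1}|Y|^2=\frac{n+2}{2\sigma}|u|^2\le\Lambda|u|^2$.
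* $\langle\hat Y,X\rangle_\sigma=-\sqrt{n/(m\Gamma)}\,A_\nu(u,u)\le|u|^2$, since $\Phi\le\Gamma$.

For $a,a'\ge0$, expanding $|S-aX-a'\hat Y|_\sigma^2\ge0$ gives
$$|S|_\sigma^2\ge\big(2af+2a'\sqrt m-a^2-2aa'-\Lambda a'^2\big)|u|^2.$$
Take $a'=(\sqrt m-f)/(\Lambda-1)$ and $a=f-a'\ge0$. The coefficient is then $K(f,\Lambda)$. ∎

## 4. Finite singular times

**Proposition 5.** *Let $n\ge3$ and $T<\infty$. Suppose that on $[0,T)$, with $\Phi$ taken from Family I,*
$$\Phi\le p^*y+C_0,\qquad |A|^2\le\kappa y+C_0 .$$
*Here $p^*<1/m$, and either $\kappa=\frac13$, or $\kappa=\frac12$ and $q=1$. Then (1) holds on $M_t$ for some $t<T$.*

*Proof.* **Step 1: derivative estimates.** We follow the method of [HS]. Write $\Box=\partial_t-\Delta$ and $U=C_0+1+\frac23y-|A|^2$. Then $U$ is comparable to $1+y$ and to $1+|h|^2$. Since $\frac23<\frac{2m}{n+2}$, (2) and (3) give
$$\Box U\ge\epsilon|\nabla h|^2-CU^2$$
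for some $\epsilon>0$. The standard equations for the derivatives of $h$ [Ba] give
$$\begin{aligned}\Box|\nabla h|^2&\le-2|\nabla^2h|^2+CU|\nabla h|^2,\\ \Box|\nabla^2h|^2&\le-2|\nabla^3h|^2+CU|\nabla^2h|^2+CU^{1/2}|\nabla h|^2|\nabla^2h|.\end{aligned}$$

By Kato's inequality, $\Box|\nabla h|\le CU|\nabla h|$ where $\nabla h\ne0$. At a new maximum of $|\nabla h|/U$ we therefore have $0\le CU-\epsilon|\nabla h|^2/U$. Hence $|\nabla h|\le CU$ and $|\nabla U|\le CU^{3/2}$.

Put $F_1=|\nabla h|^2/U^2$ and $F_2=|\nabla^2h|^2/U^3$. These bounds and Young's inequality give
$$\Box F_1\le-UF_2+CU,\qquad \Box F_2\le CU(F_2+1).$$
The maximum principle applied to $F_2+(C+1)F_1$ bounds $F_2$. Consequently
$$|\nabla U^{-1/2}|+|\partial_tU^{-1}|\le C. \tag{8}$$

**Step 2: $\bar\kappa:=\limsup_{y\to\infty}|A|^2/y$ is zero.** Suppose $\bar\kappa>0$. Choose points with $y\to\infty$ and $|A|^2/y\to\bar\kappa$, and rescale so that $y=1$ at these points. By (8) and the interior estimates, a subsequence converges smoothly on a small backward parabolic neighborhood.

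The limit is a flow in $\mathbb R^{n+q}$ with $y>0$ and $\Phi\le p^*y$. On it, $v=|A|^2-\bar\kappa y$ is nonpositive and vanishes at the base point. The Euclidean form of (2) gives
$$\mathcal Lv=-\Big(|\nabla A|^2-\frac{\bar\kappa}n|\nabla H|^2\Big)+(|A|^2+y)v+\big[E_0-(1-\bar\kappa)yP_\nu\big].$$
The last bracket vanishes if $q=1$. Otherwise $\bar\kappa\le\frac13$, and (7) bounds the bracket by $-2P^2-(1-\bar\kappa)y(P_\nu-P)$. The strong maximum principle and (3) now give $v\equiv0$, $\nabla h\equiv0$ and $P_\nu\equiv0$.

Thus $h=h_\nu\otimes\nu$ with $h_\nu$ parallel. Since $\Phi<y/m$, the operator norm of $A_\nu$ is less than $|H|/n$. So $h_\nu$ is positive definite, and the sectional curvature is positive. Two distinct eigenvalues of $h_\nu$ would give a local product splitting, which is impossible. Hence $A=0$, contradicting $|A|^2=\bar\kappa y>0$.

**Step 3.** Choose points $(x_j,t_j)$ with $|h|(x_j,t_j)=\max_{M\times[0,t_j]}|h|\to\infty$, and rescale by this value. A subsequence of the rescaled $M_{t_j}$ converges smoothly, in the pointed sense, to a complete connected submanifold of $\mathbb R^{n+q}$ with $h\not\equiv0$. By Step 2 it has $A=0$, so it is a round sphere. As the limit is compact and $M$ is connected, the convergence is global. Therefore $|A|^2<y/m$ on $M_{t_j}$ for large $j$. ∎

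## 5. Proof of Theorem B

By compactness, $|A|^2<b+p_k(b)y$ initially for some $k>k_0$. Let $b(\tau)$ solve $\dot b=b(b-n)$ with this initial value, so that $b(\tau)\downarrow0$. Take $\sigma=1$ and $\Gamma=b+p_k(b)y$.

Since $q=1$ we have $Z=0$, and (6) gives $\mathcal R\le0$. Since $p<\frac1m\le\frac{2m}{n+2}$, (5) gives $\mathcal G\ge0$. By Lemma 1,
$$|A|^2<b(\tau)+p^*y$$
as long as the flow exists. So (1) holds at some time. This is immediate if $T=\infty$, and follows from Proposition 5 if $T<\infty$. Huisken's theorem then gives convergence.

For the last assertion of the theorem, if $H\equiv0$ take $b$ close to $n$. Otherwise $\alpha$ attains its minimum over the range of $|H|^2$ at some $x_1>0$. The tangent line at $x_1$ is at least $\alpha(x_1)$ on that range, so it lies above $|h|^2$. ∎

## 6. Proof of Theorem A

We use Family I.

### 6.1. Constants

Set
$$(\lambda,L)=\Big(\frac47,\ \frac{14n-17b_n}8\Big)\quad(6\le n\le14),\qquad(\lambda,L)=(1,b_n)\quad(n\ge15).$$
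Let $\sigma_n(\beta)=1-(b_n-\beta)/L$, and define functions of $\beta$ by
$$\psi_k=\sigma_n-3p_k+2(1-\lambda)\beta p_k',\qquad D_k=p_k-\frac{2p_k'^2}{p_k''},\qquad f_k=\frac{k\beta-1}{\sqrt{kn-1}} .$$

The last two arise as follows. The envelope
$$\mathcal E_k(y)=\sup_{0\le\beta<n}\big(\beta+p_k(\beta)y\big)$$
is smooth and convex for $y>0$, and its maximizer satisfies $1+p_k'(\beta)y=0$. Differentiate this relation and use $p_k-\beta p_k'=(kn-1)\beta^2/(n-\beta)^2$. This shows that when $\mathcal E_k$ is the upper support, the quantities in Lemma 4 are $p=p_k(\beta)$, $D=D_k(\beta)\ge p$ and $f=f_k(\beta)$.

For $k=k_0$ and $s=(\beta-2)/(n-2)$ one finds
$$p_{k_0}'=\frac n{4m}\Big(1-\frac{(n-2)^2}{(n-\beta)^2}\Big),\qquad D_{k_0}=\frac1m+\frac{n(n-2)}{4m}s^2(3-s),\qquad f_{k_0}=\frac{ns-2}{2\sqrt m}<\sqrt m .$$

**Lemma 6.**

1. $L\ge b_n$ *and* $\lambda L+\frac12(1-\lambda)b_n\le n-b_n$.
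2. $\sigma_n\big(\frac{3n}{2m}\big)>\frac3m$.
3. $\psi_{k_0}>0$ *on* $[2,b_n]$.
4. $D_{k_0}\le K\big(f_{k_0},\frac{(n+2)b_n}{2\beta}\big)$ *on* $[2,b_n]$.

*Proof.* We omit the subscript $k_0$. For $n\ge15$, items 1–3 follow from $b_n<n/2$, $\frac{3n}{2m}<2$ and $p\le1/m$. For smaller $n$ we use the following values, truncated to three decimals.

| $n$ | $b_n$ | $\frac{n(14n-44)}{25n-76}$ | $L$ | $\psi(b_n)$ | $D(b_n)$ |
|---|---|---|---|---|---|
| 6 | 3.2 | 3.243 | 3.700 | 0.006 | 0.491 |
| 7 | 3.8 | 3.818 | 4.175 | 0.016 | 0.665 |
| 8 | 4.3 | 4.387 | 4.862 | 0.080 | 0.802 |
| 9 | 4.9 | 4.953 | 5.337 | 0.093 | 0.998 |
| 10 | 5.5 | 5.517 | 5.812 | 0.105 | 1.201 |
| 11 | 6 | 6.080 | 6.500 | 0.172 | 1.349 |
| 12 | 6.633 | 6.642 | 6.904 | 0.166 | |
| 13 | 6.928 | 7.204 | 8.027 | 0.329 | |
| 14 | 7.211 | 7.766 | 9.176 | 0.464 | |

Let $n\le14$. The table gives $L\ge b_n$, and the second inequality in item 1 is an equality. Item 2 is equivalent to $b_n<\frac{n(14n-44)}{25n-76}$, which the table confirms.

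For item 3, we have $\psi(2)>0$ by item 2. Moreover,
$$\psi'(2)=\frac1L-\frac{6n}{7m(n-2)}>0,\qquad \psi''=\frac97\,p''\,\frac{3\beta-n}{n-\beta}.$$
So $\psi$ is convex and increasing on $[2,n/3]$, and concave on $[n/3,b_n]$. Since $\psi(b_n)>0$, item 3 follows.

For item 4, let $\Lambda=\frac{(n+2)b_n}{2\beta}$. The function $D-m/\Lambda$ is convex in $\beta$ and negative at $\beta=2$. For $n\le11$ the table gives $D(b_n)<\frac{2m}{n+2}$, so $D<m/\Lambda\le K$ throughout.

Now let $n\ge12$ and $a=\sqrt m>3$. The product
$$f\Lambda=\frac{n+2}{2(n-2)}\Big(n-\frac{4m}\beta\Big)$$
is increasing in $\beta$ and negative at $\beta=2$. At $\beta=2a$ it equals $a+\frac{(a-3)(a^2+1)}{2(a+1)}>a$. So it equals $a$ at a unique $\bar\beta\in(2,2a)$. We have
$$D-f^2=\frac{n\beta s(2-s)}{4m},\qquad a-f=\frac{n(2-s)}{2a}.$$
Hence, on $[\bar\beta,2a]$, the inequality $D\le K$ is equivalent to
$$(\beta-2)\big((n+2)a+n-\beta\big)\le2n(n-2).$$
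The left side is increasing on $[2,2a]$, and equality holds at $\beta=2a$. So $D\le K$ on $[\bar\beta,2a]$. In particular $D\le m/\Lambda$ at $\bar\beta$, and convexity extends this to $[2,\bar\beta]$. ∎

We now choose three more constants, in this order.

* Fix $b_1\in(0,\frac{3n}{2m})$ with $\sigma_n(b_1)\ge3/m$.
* By compactness of $M$, fix $b_0\in(2,b_n)$ such that the hypothesis of Theorem A still holds with $\max_{0\le b\le b_0}\ell_b$ in place of $\Theta_n$. Replacing $b_n$ by $b_0$ in the second argument of $K$ makes item 4 strict.
* By continuity, fix $k>k_0$ so close to $k_0$ that $b_1<\frac32np^*$, that initially
$$|A|^2<\max_{0\le\beta\le b_0}\big(\beta+p_k(\beta)y\big),$$
and that
$$\psi_k>0,\qquad f_k<\sqrt m,\qquad D_k<K\Big(f_k,\frac{(n+2)b_0}{2\beta}\Big)\qquad\text{on }[\beta_k,b_0]. \tag{9}$$

### 6.2. The first barrier

Let $\mu=\frac12(1-\lambda)b_0$, and define
$$\dot b=b(b-n+\mu),\quad b(0)=b_0,\qquad \sigma=1-\frac{b_0-b}L,\qquad \Gamma=\max_{0\le\beta\le b}\big(\beta+p_k(\beta)y\big).$$
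By Lemma 6(1), $b$ decreases and reaches $b_1$ at a finite time $\tau_1$. On $[0,\tau_1]$ we have
$$\sigma\ge\sigma_n(b)\ge\frac3m>3p^*,\qquad \sigma\ge\frac b{b_0},\qquad \dot\sigma+(1-\sigma)b=-\frac{n-\mu-b_0}L\,b\le-\lambda b. \tag{10}$$

We verify the hypotheses of Lemma 1. Initially $\sigma=1$, so $N=|A|^2<\Gamma$. At a point with $N<\Gamma$, let $\beta\in(0,b]$ be the maximizer in the definition of $\Gamma$. Put $\omega=1+p_k'(\beta)y$, so that $\omega\ge0$.

* If $\omega>0$, then $\beta=b$ and $\Gamma=b+p_k(b)y$ nearby. We take this function as the support, and (5) gives $\mathcal G\ge0$.
* If $\omega=0$, then $y>0$ and $\beta>\beta_k$. We take $\mathcal E_k$ as the support. By (9), (10) and Lemma 4, $\mathcal G\ge0$ whenever (4) holds.

In both cases $p=p_k(\beta)$ and $\tilde\Gamma_\tau=\beta(\beta-n+\mu)\omega$. So (6) and (10) give
$$\mathcal R\le-\mu\beta\omega-\lambda\beta G+Z .$$

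Next, $\sigma-3p+2(1-\lambda)\beta p_k'(\beta)\ge0$. This follows from (9) if $\beta\ge\beta_k$, and from $\sigma>3p^*$ otherwise. Hence the number $c$ in Lemma 3 satisfies
$$c-\lambda\beta\le(1-\lambda)\beta\omega .$$
Since $\beta/\sigma\le b_0$, Lemma 3 gives
$$Z-\lambda\beta G\le(c-\lambda\beta)_+\frac{b_0}2\le\mu\beta\omega .$$
Thus $\mathcal R\le0$. By Lemma 1, as long as the flow exists and $\tau\le\tau_1$,
$$\Phi+3p^*G\le N<p^*y+b(\tau). \tag{11}$$

### 6.3. The second barrier

Suppose the flow exists beyond $\tau_1$. Put $b_2=b_1/(3p^*)<n/2$. For $\tau\ge\tau_1$ and small $\epsilon>0$, take
$$\sigma=3p^*,\qquad \Gamma=\sigma e^{-\epsilon(\tau-\tau_1)}\Big(\frac y3+b_2\Big).$$
By (11), $N<\Gamma$ at $\tau_1$. Here $p\le\sigma/3$ and $\beta=3b_2p$, and $\mathcal G\ge0$ by (5).

Where $N<\Gamma$ we have $|A|^2\le N/\sigma\le y/3+b_2$, and Lemma 3 gives $Z\le\beta b_2/2$. Therefore
$$\mathcal R\le\beta\big(\tfrac32b_2-n+\epsilon\big)+py\,(4b_2-2n+\epsilon)\le0$$
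for small $\epsilon$. By Lemma 1, $N<\Gamma$ for the rest of the flow.

If $T=\infty$, then $|A|^2<e^{-\epsilon(\tau-\tau_1)}(y/3+b_2)$, so (1) holds at large times. If $T<\infty$, the two barriers give $\Phi+3p^*G\le p^*y+b_0$ on $[0,T)$. Since $3p^*<1$, Proposition 5 applies with $\kappa=\frac13$, and again (1) holds at some time. Baker's theorem completes the proof. ∎

## 7. Proof of Theorem C

We now use Family II. We need the DDVV inequality of Ge–Tang [GT] and Lu [Lu]: for symmetric matrices $X_r$,
$$\sum_{r,l}|[X_r,X_l]|^2\le\Big(\sum_r|X_r|^2\Big)^2.$$

**Lemma 7.** *For Family II, $E_0\le2|A|^2G$ and $E_1\le\Phi G$.*

*Proof.* Write $A=B+C$ with $B=\pi A$. The $B_r$ commute with $J$ and the $C_r$ anticommute with $J$. Also $|B|^2=\Phi$ and $|C|^2=G$.

The eigenvalues of $B_r$ have even multiplicity, so any two of them differ by at most $|B_r|$. Hence $|[B_r,X]|\le|B_r||X|$ for all $X$. Choose the normal frame so that the $B_r$ are mutually orthogonal. Then $R(B)\le\Phi^2$.

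Matrices commuting with $J$ are orthogonal to those anticommuting with $J$. So $R(A)=R(B)+R(C)+\Xi$, where $\Xi=2I_1+2I_2+I_3$ and
$$I_1=\sum_r|B_r|^2|C_r|^2,\qquad I_2=\sum_{r,l}\langle[B_r,B_l],[C_r,C_l]\rangle,\qquad I_3=\sum_{r\ne l}\big|[B_r,C_l]-[B_l,C_r]\big|^2.$$
The commutator bound gives $I_3\le4\sum_{r\ne l}|B_r|^2|C_l|^2$, that is, $4I_1+I_3\le4\Phi G$.

If $|B|=|C|=1$, the DDVV inequality for $B+C$ gives
$$4I_2+I_3\le\sum_{r,l}\big|[B_r,B_l]+[C_r,C_l]\big|^2+I_3\le4.$$
Each $I_j$ is homogeneous of degree two in $B$ and in $C$. So $4I_2+I_3\le4\Phi G$ in general, and therefore $\Xi\le4\Phi G$.

By (7), $R(C)\le\frac32G^2$. Hence $E_0\le2\Phi G+\frac12G^2\le2|A|^2G$. Finally,
$$\langle B,\mathcal Q(A)\rangle=\frac14\frac d{ds}\Big|_{s=1}R(sB+C)=R(B)+\frac\Xi2\le\Phi^2+2\Phi G,$$
which gives $E_1\le\Phi G$. ∎

**The flow reaches $\Phi<4$.** For $n=5$ this holds initially. For $n\ge6$, choose $b_0\in(4,2\sqrt m)$ with $|h|^2<b_0$, and put $k=n/b_0^2>k_0>\frac14$. Then $p_k(b_0)=-1$, and $p_k<0$ on $[4,b_0]$. Define
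$$\dot b=b(b-n),\quad b(0)=b_0,\qquad \sigma=1-\frac{2(b_0-b)}{n-b_0},\qquad \Gamma=b+p_k(b)y,$$
up to the finite time at which $b=4$. We have $\sigma>0$ on this closed interval, because
$$3b_0<6\sqrt m\le m+9=n+8 .$$

Initially $N=|A|^2<b_0-y=\Gamma$. Also $\dot\sigma+(1-\sigma)b=-2b$. Where $N<\Gamma$, Lemma 7 gives $Z\le2NG\le2bG$. So $\mathcal R\le0$ by (6), and $\mathcal G\ge0$ by (5). Lemma 1 yields
$$\Phi+\sigma G+|p_k(b)|\,y<b .$$
This bounds $|h|$, so the flow exists until $b=4$. At that time $\Phi<4$.

**Positive isotropic curvature.** Let $e_1,\dots,e_4$ be orthonormal tangent vectors, and choose $J$ with $Je_1=e_2$ and $Je_3=e_4$. The three normal vectors
$$\tfrac12(h_{11}+h_{22}-h_{33}-h_{44}),\qquad h_{13}+h_{24},\qquad h_{14}-h_{23}$$
are the inner products of $A$ with three orthonormal traceless symmetric matrices commuting with $J$. So their squared norms sum to at most $\Phi$. By the Gauss equation and the inequality $\langle v,w\rangle\ge-\frac14|v-w|^2$,
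$$\begin{aligned}&R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\\&\qquad=4+\langle h_{11}+h_{22},h_{33}+h_{44}\rangle-|h_{13}+h_{24}|^2-|h_{14}-h_{23}|^2\ \ge\ 4-\Phi>0.\end{aligned}$$

**Simple connectivity.** We apply the argument of [LS] to the initial immersion. Suppose $M$ is not simply connected, and take a shortest noncontractible closed geodesic, with unit tangent $e_1$. Project each vector of an orthonormal basis of $\mathbb R^{n+q+1}$ onto $e_1^\perp\subset TM$. The second variations along the resulting fields sum to
$$\int\Big(\sum_{j>1}\big(2|h_{1j}|^2-\langle h_{11},h_{jj}\rangle\big)-m\Big)\le\int\Big(\frac{\sqrt m}2|h|^2-m\Big)<0,$$
where we used $m\ge4$. This contradicts minimality.

**Conclusion.** By [BT, Theorem 1.1], a compact manifold with positive isotropic curvature and no nontrivial incompressible $(n-1)$-dimensional space forms is diffeomorphic to a connected sum of standard quotients of $S^n$ and $S^{n-1}\times\mathbb R$. This extends results of Brendle [Br] for $n\ge12$ and Chen [Ch] for $n\ge9$. Since $M$ is simply connected, it is diffeomorphic to $S^n$. ∎
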